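\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}

\begin{document}

\title[Statistical hyperbolicity by double counting]{Statistical hyperbolicity of relatively hyperbolic groups by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Osborne and Yang that every word metric on a non-elementary relatively hyperbolic group is statistically hyperbolic. The argument is one double count, based on a proper action on a hyperbolic space. It uses neither the geometry of the peripheral subgroups nor any comparison of their growth with that of the group. Their theorem on direct products follows as well.
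\end{abstract}

\maketitle

\section{Introduction}

Statistical hyperbolicity is a notion due to Duchin, Leli\`evre and Mooney \cite{DLM}. It says that two typical points of a large sphere in a group are almost as far apart as the triangle inequality allows. Let $G$ be an infinite group with a finite symmetric generating set $S$ and word metric $d$. Put $\|g\|=d(1,g)$, and write $S_n$ and $B_n$ for the sphere and the closed ball of radius $n$ about $1$.

\begin{defn}
We call $(G,S)$ \textit{statistically hyperbolic} if the limit
$$
E(G,S)=\lim_{n\to\infty}\frac1{|S_n|^2}\sum_{x,y\in S_n}\frac{d(x,y)}{n}
$$
exists and equals $2$.
\end{defn}

It is shown in \cite{DLM} that free abelian groups never have this property, while non-elementary hyperbolic groups always do. The second fact is deduced from Coornaert's estimate $|B_n|\asymp e^{\nu n}$ \cite{Coor}. Osborne and Yang \cite{OY} extended it to relatively hyperbolic groups. As usual, such a group is \textit{non-elementary} if it is not virtually cyclic and its peripheral subgroups are proper.

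\begin{thm}[Osborne--Yang]\label{mainthm}
If $G$ is non-elementary and relatively hyperbolic, then $E(G,S)=2$ for each finite generating set $S$.
\end{thm}

Their proof splits a sphere according to how geodesics cross peripheral cosets, using the contraction of these cosets and the theory of transition points. To estimate the pieces it needs two results from \cite{YangPS}: the group has purely exponential growth, and the Poincar\'e series of each peripheral subgroup converges at the growth rate of the group. Han and Yang \cite{HY} later generalized the theorem to actions with a contracting element. Their proof rests on purely exponential growth and on growth estimates for barrier-free elements. The purpose of this note is to give a proof which needs none of these results.

Here is the idea. Consider the Gromov product
$$
(x|y)=\tfrac12\big(\|x\|+\|y\|-d(x,y)\big).
$$
We must show that its average over $x,y\in S_n$ is $o(n)$. Fix $y$. At any of the first $(x|y)$ vertices of a geodesic word for $x$, we can insert a word of bounded length which turns the path away from both $1$ and $y$. The resulting element lies in a ball of size $O(|S_n|)$. In a free group it remembers the place of insertion, which is the place where it branches off from $y$. In general we show that it determines this place up to $o(n)$ choices. Hence $\sum_x(x|y)=o(n)|S_n|$.

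The tools have precedents. Lemma \ref{turn} is a weak form of Yang's extension lemma \cite{YangSCC}; compare Arzhantseva--Lysenok \cite{AL}. Lemma \ref{paths} is an elementary case of superlinear divergence, in the spirit of Sisto \cite{Sisto} and of the generalized Morse lemma of Ding--Yang \cite{DYtrack}. The method of modifying a geodesic word at a variable place, and then bounding the multiplicity, was used by Choi \cite{Choi} and by Ding--Yang \cite{DYgap} to obtain much deeper genericity theorems in acylindrically hyperbolic groups. What we add is the choice of the places of insertion, which counts the Gromov product directly, and the short multiplicity bound that this choice allows (Lemma \ref{fibre}).

Our estimate is uniform in $y\in B_n$, so the second theorem of \cite{OY} also follows quickly. Let $\nu_{G,S}=\lim_n\frac1n\log|B_n|$ be the growth rate.

\begin{thm}[Osborne--Yang]\label{product}
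Let $G$ be as in Theorem \ref{mainthm}, let $H$ be a finitely generated group, and let $S_G,S_H$ be finite generating sets with $\nu_{G,S_G}>\nu_{H,S_H}$. Then $E(G\times H,S_G\cup S_H)=2$.
\end{thm}

Section 2 recalls the standard facts we use and proves two geometric lemmas. Theorem \ref{mainthm} is proved in Section 3, and Theorem \ref{product} in Section 4.

\section{Preliminaries}

\subsection{Relative hyperbolicity}
Let $G$ be as in Theorem \ref{mainthm}. In the definition of Gromov and Bowditch \cite{Gro,Bow}, $G$ acts properly discontinuously by isometries on a proper geodesic hyperbolic space $X$; see \cite{Hru} for the equivalence with other definitions. The limit set has more than two points, since otherwise $G$ would be virtually cyclic or itself peripheral. \textit{We use nothing else about $G$.}

Fix $o\in X$, and for $a,b,p\in G$ put
$$
\rho(a,b)=d_X(ao,bo),\qquad \gp abp=\tfrac12\big(\rho(p,a)+\rho(p,b)-\rho(a,b)\big).
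$$
Both quantities are invariant under left translation. By properness, $\{g\in G:\rho(1,g)\le r\}$ is finite for every $r$. The definition and the triangle inequality give
\begin{equation}\label{basic}
\rho(p,a)=\gp abp+\gp pba,\qquad 0\le \gp abp\le\rho(p,a).
\end{equation}
Hyperbolicity provides $\delta\ge0$ such that, for all $a,b,c,p\in G$,
\begin{equation}\label{hyp}
\min\{\gp abp,\gp bcp\}\le\gp acp+\delta .
\end{equation}

We also need two textbook facts; see \cite[Chapter III.H]{BH} and \cite[\S8.2]{Gro}.
\begin{itemize}
\item[(A)] The space $X\cup\partial X$ is compact and metrizable, and $G$ acts on it by homeomorphisms. If $a_mo$ and $b_mo$ converge in it and $\gp{a_m}{b_m}1$ is unbounded, then the two limits are the same point of $\partial X$.
\item[(B)] The group $G$ contains two loxodromic elements with no common fixed point in $\partial X$. Consequently every $G$-orbit in $\partial X$ is infinite, and $G$ contains a free group of rank two.
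\end{itemize}

By (B), $G$ is not amenable. So F\o lner's criterion \cite{Fol} gives $\kappa>0$ with $|A|\le \kappa|AS\setminus A|$ for every finite $A\subset G$. Taking $A=B_{n-1}$, we get
\begin{equation}\label{ball}
|B_{n+L}|\le|B_{L+1}|\,|B_{n-1}|\le \kappa|B_{L+1}|\,|S_n|\qquad(n\ge1,\ L\ge0).
\end{equation}

\subsection{Two geometric lemmas}
The first lemma supplies the words to be inserted.

\begin{lem}\label{turn}
There is an integer $L$ with the following property. For all $a,b,c\in G$, some $f\in B_L$ satisfies $\gp a{fc}1\le L$ and $\gp b{fc}1\le L$.
\end{lem}

\begin{proof}
Otherwise, for every $m$ there are $a_m,b_m,c_m\in G$ such that
$$
\max\{\gp{a_m}{fc_m}1,\gp{b_m}{fc_m}1\}>m\qquad\text{for all }f\in B_m .
$$
Along a subsequence, $a_mo$, $b_mo$, $c_mo$ converge to points $\eta,\zeta,\xi$ of $X\cup\partial X$. By (A), every $f\in G$ satisfies $f\xi\in\{\eta,\zeta\}\cap\partial X$. So $\xi$ is a boundary point with finite orbit, contradicting (B).
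\end{proof}

The second lemma says that a path in the Cayley graph comes close to most of the orbit points lying between its endpoints in $X$. We write $\ell(\gamma)$ for the length of an edge path $\gamma$, and identify $\gamma$ with its sequence of vertices.

\begin{lem}\label{paths}
Let $r\ge\delta$. There is $N=N(r)$, and for each integer $M\ge1$ there is $R=R(r,M)$, with the following property. If $\gamma$ is a path from $u$ to $v$ in the Cayley graph, then all but at most $N(\ell(\gamma)/M+2)$ of the elements $p\in G$ with $\gp uvp\le r$ satisfy $d(p,\gamma)\le R$.
\end{lem}

\begin{proof}
Call $p\in G$ a \textit{centre} of a triple in $G$ if the three Gromov products of the triple at $p$ are at most $3r$. We first recall why a triple has boundedly many centres. Let $p,p'$ be two of them. By \eqref{hyp}, at most one entry $w$ of the triple has $\gp w{p'}p>4r$, and at most one has $\gp wp{p'}>4r$. Applying \eqref{basic} to a remaining entry gives $\rho(p,p')\le8r$. So a triple has at most $N=|\{g:\rho(1,g)\le8r\}|$ centres.

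Choose vertices $u=g_0,g_1,\dots,g_m=v$ on $\gamma$ with $d(g_{i-1},g_i)\le M$ and $m=\lceil\ell(\gamma)/M\rceil$. Discard the centres of the triples $(u,g_i,v)$. There are at most $N(\ell(\gamma)/M+2)$ of them.

Suppose that $\gp uvp\le r$ and that $p$ was not discarded. For each $i$, one of the numbers $\gp u{g_i}p$ and $\gp{g_i}vp$ is at most $2r$ by \eqref{hyp}. The other exceeds $3r$, because $p$ is not a centre. The small one is $\gp{g_i}vp$ when $i=0$, and is $\gp u{g_i}p$ when $i=m$. Hence for some $i$,
$$
\gp{g_{i-1}}vp\le2r\qquad\text{and}\qquad\gp{g_i}vp>3r .
$$
Now \eqref{hyp} gives $\gp{g_{i-1}}{g_i}p\le3r$, and then \eqref{basic} gives
$$
\rho(p,g_i)\le 3r+\rho(g_{i-1},g_i)\le 3r+M\max_{s\in S}\rho(1,s).
$$
By properness, $d(p,g_i)$ is bounded by an integer $R$ depending only on $r$ and $M$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We define an insertion map, bound its fibres, and count its domain. Let $L$ be given by Lemma \ref{turn}, and fix an integer $M\ge1$. Let $N$ and $R$ be given by Lemma \ref{paths} for $r=2L+2\delta$. Note that $L$ and $N$ do not depend on $M$.

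\subsection{Defining the insertion map}
Fix $n\ge1$ and $y\in B_n$. For each $x\in S_n$ choose a geodesic $\gamma_x$ from $1$ to $x$ in the Cayley graph, and set
$$
T=\{(x,p):\ x\in S_n,\ p\in\gamma_x,\ \|p\|\le(x|y)\}.
$$
Since $0\le(x|y)\le n$, each $x$ occurs in exactly $\lfloor(x|y)\rfloor+1$ pairs. Thus
\begin{equation}\label{domain}
\sum_{x\in S_n}(x|y)\le|T| .
\end{equation}
For each $(x,p)\in T$, choose $f\in B_L$ by applying Lemma \ref{turn} to $a=p^{-1}$, $b=p^{-1}y$ and $c=p^{-1}x$. Define
$$
\Phi(x,p)=p\,f\,p^{-1}x .
$$
As $\|p\|+\|p^{-1}x\|=n$, this is a map $\Phi\colon T\to B_{n+L}$. By left invariance, $z=\Phi(x,p)$ satisfies
\begin{equation}\label{between}
\gp 1zp\le L\qquad\text{and}\qquad\gp yzp\le L .
\end{equation}

\begin{lem}\label{fibre}
Each fibre of $\Phi$ has at most $|B_L|\big(N(3n/M+4)+|B_{3R}|\big)$ elements.
\end{lem}

\begin{proof}
Fix $z$ in the image, and let $P$ be the set of second coordinates of the pairs in $\Phi^{-1}(z)$. The first coordinate $pf^{-1}p^{-1}z$ of such a pair is determined by $p$ and $f$. So it suffices to prove that $|P|\le N(3n/M+4)+|B_{3R}|$.

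Choose $(x,q)\in\Phi^{-1}(z)$ with $\rho(q,z)$ minimal. Let $p\in P$ and $u\in\{1,y\}$. Minimality and \eqref{basic} give $2\gp qzp\ge\rho(p,q)\ge\gp uqp$. Therefore, by \eqref{hyp} and \eqref{between},
$$
\tfrac12\gp uqp\le\min\{\gp uqp,\gp qzp\}\le\gp uzp+\delta\le L+\delta .
$$
In other words,
\begin{equation}\label{both}
\gp 1qp\le r\quad\text{and}\quad\gp yqp\le r\qquad\text{for all }p\in P .
\end{equation}

Let $\alpha$ be the part of $\gamma_x$ from $1$ to $q$. Let $\beta$ be the path which follows a geodesic $[y,x]$ from $y$ to $x$, and then runs back along $\gamma_x$ to $q$. Then $\ell(\alpha)+\ell(\beta)=n+d(x,y)\le3n$. Every vertex $w$ of $\beta$ satisfies $\|w\|\ge\|q\|$. This is clear on $\gamma_x$, and for $w\in[y,x]$ we have
$$
2\|w\|\ge\big(\|x\|-d(x,w)\big)+\big(\|y\|-d(y,w)\big)=2(x|y)\ge2\|q\| .
$$

By \eqref{both}, we may apply Lemma \ref{paths} to both $\alpha$ and $\beta$. With at most $N(3n/M+4)$ exceptions, each $p\in P$ lies within word distance $R$ of a vertex $a\in\alpha$ and of a vertex $b\in\beta$. For such $p$ we have
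$$
d(a,q)=\|q\|-\|a\|\le\|b\|-\|a\|\le 2R ,
$$
so $d(p,q)\le3R$. This leaves at most $|B_{3R}|$ possibilities for $p$.
\end{proof}

\subsection{Calculating the average distance}
Put
$$
\omega(n)=\max_{y\in B_n}\frac1{|S_n|}\sum_{x\in S_n}(x|y).
$$
By \eqref{domain}, Lemma \ref{fibre} and \eqref{ball},
$$
\omega(n)\le\frac{|B_{n+L}|}{|S_n|}\,|B_L|\Big(\frac{3Nn}M+4N+|B_{3R}|\Big)
\le C\Big(\frac{3Nn}M+4N+|B_{3R}|\Big),
$$
where $C=\kappa|B_{L+1}||B_L|$. Hence $\limsup_n\omega(n)/n\le3CN/M$. As $M$ is arbitrary and $C,N$ do not depend on it,
\begin{equation}\label{sublinear}
\omega(n)=o(n).
\end{equation}
For $x,y\in S_n$ we have $d(x,y)=2n-2(x|y)$, so
$$
2\ \ge\ \frac1{|S_n|^2}\sum_{x,y\in S_n}\frac{d(x,y)}n\ \ge\ 2-\frac{2\omega(n)}n\ \longrightarrow\ 2 .
$$
This proves Theorem \ref{mainthm}. \qed

\begin{rem}
The proof applies verbatim to any finitely generated group acting properly discontinuously by isometries on a proper geodesic hyperbolic space with more than two limit points.
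\end{rem}

\section{Statistical hyperbolicity of direct products}

We prove Theorem \ref{product} by the same reduction to an annulus in $G$ as in \cite{DLM,OY}. Write $\nu_G>\nu_H$ for the two growth rates. The sphere of radius $n$ in $G\times H$ is
$$
\Sigma_n=\bigsqcup_{0\le j\le n}S_{n-j}(G)\times S_j(H).
$$
By \eqref{ball}, $|\Sigma_n|\ge|S_n(G)|=e^{\nu_Gn+o(n)}$. For fixed $\varepsilon>0$, the terms with $j\ge\varepsilon n$ together have at most $e^{\nu_Gn-(\nu_G-\nu_H)\varepsilon n+o(n)}$ elements, which is a vanishing proportion of $\Sigma_n$. Thus, if $(g,h)$ and $(g',h')$ are independent uniform points of $\Sigma_n$, then $\|g\|$ and $\|g'\|$ have mean $n-o(n)$.

Conditioned on their lengths, $g$ and $g'$ are independent and uniform on their spheres in $G$. Averaging first over the longer of the two shows that $(g|g')$ has mean at most $\max_{i\le n}\omega(i)$, which is $o(n)$ by \eqref{sublinear}. Since
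$$
2n\ge d\big((g,h),(g',h')\big)\ge d(g,g')=\|g\|+\|g'\|-2(g|g'),
$$
the mean distance on $\Sigma_n$ is $2n-o(n)$. \qed

\begin{thebibliography}{99}

\bibitem{AL} G. Arzhantseva and I. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. \textbf{241} (2002), 597--611.

\bibitem{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Choi} I. Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem{Coor} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{DYgap} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

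\bibitem{DYtrack} L. Ding and W. Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.

\bibitem{DLM} M. Duchin, S. Leli\`evre, and C. Mooney, \emph{Statistical hyperbolicity in groups}, Algebr. Geom. Topol. \textbf{12} (2012), 1--18.

\bibitem{Fol} E. F\o lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{Gro} M. Gromov, \emph{Hyperbolic groups}, Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HY} S. Han and W. Yang, \emph{Generic free subgroups and statistical hyperbolicity}, Groups Geom. Dyn. \textbf{15} (2021), 101--140.

\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem{OY} J. Osborne and W. Yang, \emph{Statistical hyperbolicity of relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{16} (2016), 2143--2158.

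\bibitem{Sisto} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. \textbf{283} (2016), 649--658.

\bibitem{YangSCC} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN (2019), no.~23, 7259--7323.

\bibitem{YangPS} W. Yang, \emph{Patterson--Sullivan measures and growth of relatively hyperbolic groups}, Peking Math. J. \textbf{5} (2022), 153--212.

\end{thebibliography}

\end{document}
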